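\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\Orb{\operatorname{Orb}}

\title{On Deciding Coprimality with Multiplication and Integer Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mansour, Schieber and Tiwari proved in 1991 that $\Omega(\log\log n)$ steps are needed to decide whether two $n$--bit integers are coprime, when addition, subtraction, multiplication and integer division have unit cost. In this paper, we improve their bound exponentially, to $\Omega((\log n)^{1/3})$. For algorithms whose intermediate results have $O(n)$ bits we obtain $\Omega((\log n)^{1/2})$. First, we expand a computation formally along a direction in the plane of the inputs, so that every integer quotient becomes a polynomial. We prove that the leading coefficients of a generic expansion are constant, and that genericity can be restored after each division by a single change of base point and direction. Then, we carry out these changes over the integers. This gives two pairs of controlled size, only one of them coprime, on which the computation follows the same path.
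\end{abstract}

\section{Introduction}

The Euclidean algorithm is the oldest method for deciding whether two positive integers $a$ and $b$ are coprime. Starting from $r_0=a$ and $r_1=b$, it computes
$$r_{i+1}=r_{i-1}-\left\lfloor \frac{r_{i-1}}{r_i}\right\rfloor r_i,\quad i=1,2,\ldots$$
until a remainder vanishes. If $a$ and $b$ have at most $n$ bits, this takes $O(n)$ applications of the operations
\begin{equation}\label{eq:ops}
u+v,\qquad u-v,\qquad uv,\qquad \lfloor u/v\rfloor .
\end{equation}
It is natural to ask how many such operations are necessary. Lower bounds are difficult here, because multiplication and integer division are very powerful when used together. For instance, they allow one to factor an $n$--bit integer in $O(n)$ steps \cite{Sha}, and to compute $a^{2^k}$ in $O(\sqrt k)$ steps once a larger integer is available \cite{BMST}. Further results on this model can be found in \cite{BJM}, \cite{JMW}, \cite{LZ}.

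Mansour, Schieber and Tiwari \cite{MST} proved that coprimality cannot be decided in a bounded number of steps. When the only constants are $0$ and $1$, they showed that a computation tree which decides it for $n$--bit inputs has depth $\Omega(\log\log n)$. This is a triple logarithm of the input.

Van den Dries and Moschovakis \cite{DM1}, \cite{DM2} obtained exponentially larger bounds for two neighbouring problems. If multiplication is not allowed, deciding coprimality requires $\Omega(\log n)$ steps. If multiplication is allowed, generating the number $\gcd(a,b)$ from $a$ and $b$ requires $\Omega(\sqrt{\log n})$ steps, which makes quantitative a theorem of van den Dries \cite{Dri}. An extensive account of this subject is given in \cite{Mos}.

A bound on the cost of generating a number says nothing about a question whose answer is yes or no. This leaves the problem of proving a lower bound of the form $(\log n)^c$ for coprimality itself, with all the operations \eqref{eq:ops}. As far as we know, the bound of \cite{MST} has not been improved.

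In this paper, we solve this problem. We show that, for any computation tree that performs at most $k$ operations, there are coprime integers $a,b$ and an integer $\ell\geq 2$, all with $2^{O(k^3)}$ bits, such that the tree cannot distinguish $(a,b)$ from $(\ell a,\ell b)$. Hence deciding coprimality of $n$--bit integers requires
$$\Omega\left((\log n)^{1/3}\right)$$
operations, even if comparisons are free and a different tree is used for each $n$. For algorithms whose intermediate results have $O(n)$ bits, the bound becomes $\Omega((\log n)^{1/2})$. The precise statements are Theorems \ref{thm:main} and \ref{thm:bounds}.

In section \ref{sec:formal}, we expand a computation along a direction $a\approx fb$, replacing integer division by division of polynomials in $x=b$ with coefficients depending on $y=a-fb$. This can be continued only as long as the leading coefficients do not depend on $y$. In section \ref{sec:generic}, we prove that this holds for generic expansions, and that one change of base point and direction restores genericity after a division. In section \ref{sec:lower}, we perform these changes with integers of controlled size, prove the lower bounds and give some examples.

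Several ingredients come from earlier work. Turning integer quotients into polynomials by imposing congruences on the input is the method of \cite{MST} and \cite{Dri}. The comparison of $(a,b)$ with $(\ell a,\ell b)$, where $\ell\equiv 1$ modulo all denominators, comes from \cite{DM1}, \cite{DM2}. Our orbits imitate the construction of subvarieties by chains of rational curves \cite[Chapter IV]{Kol}, and the count of transcendence degrees in Theorem \ref{thm:leading} is a case of Abhyankar's inequality \cite{Abh}. The proofs below use only basic commutative algebra.

We do not determine the true complexity of the problem. In particular, we do not reach the exponent $1/2$ when the length of the intermediate results is unrestricted. Moreover, we count operations, whereas the bounds of \cite{DM1}, \cite{DM2} also apply to the number of parallel rounds.

\section{A formal model for computations with integer division}\label{sec:formal}

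In this section, we fix the model of computation and attach polynomials to the numbers that it computes. Logarithms are in base $2$, and the constants implied by $O(\cdot)$ are absolute.

\begin{definition}
A \emph{computation tree} takes as input two positive integers $a,b$. At the root, the available numbers are $0,1,a,b$. An \emph{operation node} has one child. It applies one of the operations \eqref{eq:ops} to two specified available numbers and makes the result available, with the convention $\lfloor u/0\rfloor=0$. A \emph{comparison node} has three children, chosen according to the sign of the difference of two specified available numbers. Every input must reach a leaf, and each leaf carries an answer.

The \emph{cost} of the tree is the supremum of the number of operation nodes on a path. An integer $d\geq 2$ is a \emph{growth exponent} of the tree if there is a constant $c$ such that, on every input $(a,b)$, all computed numbers have absolute value at most $c\max(a,b)^d$.
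\end{definition}

A tree of cost at most $k$, with $k\geq 1$, has growth exponent $2^k$. Indeed, after $j$ operations all available numbers are bounded by $\max(2,a,b)^{2^j}$.

\begin{remark}
A remainder costs three operations. Exact division and the floor function on rational numbers can be simulated at constant cost by storing numerators and denominators. Since comparisons are free, indirect addressing can be simulated as well. Thus our lower bounds apply to the trees of \cite{MST} with constants $0$ and $1$, and to unit cost random access machines with the operations \eqref{eq:ops}.
\end{remark}

From now on we fix integers $k\geq 1$ and $d\geq 2$. A \emph{program} $\Pi$ is a sequence of at most $5k$ instructions, which build a list of polynomials in $\ZZ[a,b,z_1,\ldots,z_m]$, called \emph{terms}. The list starts with $0,1,a,b$, and there are two kinds of instructions.
\begin{itemize}
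\item A \emph{ring instruction} appends $u+v$, $u-v$ or $uv$, where $u,v$ are earlier terms.
\item A \emph{division instruction} is a triple $(u,v,e)$, where $u,v$ are earlier terms and $e\in\{0,\ldots,d\}$. The $i$--th division instruction appends the new indeterminate $z_i$.
\end{itemize}
Here $m$ is the number of division instructions. A \emph{value} of $\Pi$ is a difference of two terms. In particular, every term is a value.

A \emph{state} is a point
$$w=(f,\alpha,\beta,\gamma_1,\ldots,\gamma_m)\in\CC^{m+3}.$$
One should think of $f$ as a direction, of $(\alpha,\beta)$ as a base point, and of $\gamma_i$ as the number taken by $z_i$ at the base point. When a state is given and $P\in\CC[x,y]$, we write
$$P[a,b]=P(b,\,a-fb).$$

\begin{definition}\label{def:expansion}
We define the \emph{domain} $\Omega_\Pi\subseteq\CC^{m+3}$ and, for $w\in\Omega_\Pi$, a ring homomorphism $u\mapsto u^w$ from $\ZZ[a,b,z_1,\ldots,z_m]$ to $\CC[x,y]$, called \emph{expansion}. We put
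$$a^w=fx+y,\qquad b^w=x,$$
and we treat the division instructions in order. Let the $i$--th one be $(u,v,e)$. For $w$ to belong to $\Omega_\Pi$, we require that the coefficient $\lambda$ of $x^ey^0$ in $v^w$ be non--zero. Let $v^\flat$ be the sum of $\lambda x^e$ and the part of $v^w$ of degree less than $e$ in $x$. Let $u^\flat$ be the part of $u^w$ of degree at most $d$ in $x$. We divide with respect to $x$,
\begin{equation}\label{eq:div}
u^\flat=T_i\,v^\flat+S_i,\qquad T_i,S_i\in\CC[x,y],\quad \deg_xS_i<e,
\end{equation}
and we put
\begin{equation}\label{eq:z}
g_i(w)=T_i[\alpha,\beta]-\gamma_i,\qquad z_i^w=T_i-g_i(w).
\end{equation}
The state $w\in\Omega_\Pi$ is \emph{exact} if $u^\flat=u^w$ and $v^\flat=v^w$ for every division instruction.
\end{definition}

By \eqref{eq:z}, we have $z_i^w[\alpha,\beta]=\gamma_i$. At an exact state, \eqref{eq:div} gives
\begin{equation}\label{eq:rem}
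(u-z_iv)^w=g_i(w)\,v^w+S_i,
\end{equation}
so that $g_i(w)$ plays the role of the fractional part of $u/v$.

\begin{example}\label{ex:square}
Consider a program that computes $a^2$ and then contains the division instruction $(a^2,b,1)$. We have $(a^2)^w=f^2x^2+2fxy+y^2$, and therefore
$$T_1=f^2x+2fy,\qquad g_1(w)=2f\alpha-f^2\beta-\gamma_1,\qquad (a^2-z_1b)^w=g_1(w)\,x+y^2.$$
\end{example}

We denote by $\|P\|$ the sum of the absolute values of the coefficients of a polynomial $P$, and by $\ZZ[w]$ the ring of integer polynomials in the coordinates of a state.

\begin{lemma}\label{lem:size}
There is an integer $D$, with $\max(2^k,d)\leq D\leq d^{O(k)}$, having the following property. For every program $\Pi$ there are polynomials $\Delta,G_1,\ldots,G_m\in\ZZ[w]$ and, for each value $u$, a polynomial $N_u\in\ZZ[w][x,y]$, all of total degree at most $D$ and norm at most $2^D$, such that $\Omega_\Pi=\{\Delta\neq0\}$ and
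$$u^w=\frac{N_u(w,x,y)}{\Delta(w)},\qquad g_i(w)=\frac{G_i(w)}{\Delta(w)}\qquad\hbox{for } w\in\Omega_\Pi.$$
\end{lemma}

\begin{proof}
Let us call $\max(1,\deg P,\log\|P\|)$ the size of $P$. We construct the polynomials for the terms by induction, starting with $\Delta=1$. Suppose that those constructed so far have size at most $c$.

For a ring instruction we take $\Delta^2$ as the new denominator, and all sizes are then at most $2c+1$.

For a division instruction $(u,v,e)$, let $\Lambda\in\ZZ[w]$ be the coefficient of $x^ey^0$ in $N_v$. The polynomial $T_i$ is the quotient of the truncation of $N_u$ by the truncation of $N_v$. The long division takes at most $d+1$ steps. If we multiply the current dividend and quotient by $\Lambda$ at each step, the coefficients remain in $\ZZ[w]$ and each step increases the sizes by $O(c)$. Hence $\Lambda^{d+1}T_i$ is an integer polynomial of size $O(dc)$. The substitution $(x,y)=(\beta,\alpha-f\beta)$ at most doubles the size. Taking $\Delta\Lambda^{d+1}$ as the new denominator, we get the correct domain, and all sizes are $O(dc)$.

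There are at most $5k$ instructions and $d\geq2$, so the final sizes are $d^{O(k)}$. Passing from terms to their differences adds at most $1$.
\end{proof}

\section{Genericity of formal expansions}\label{sec:generic}

In Example \ref{ex:square}, the leading coefficient of the remainder with respect to $x$ depends on $y$ when $g_1(w)=0$. We could not divide by such a polynomial. In this section, we show that this happens only at special states, and we explain how to avoid them.

Given $w=(f,\alpha,\beta,\gamma_1,\ldots,\gamma_m)\in\Omega_\Pi$ and $\xi=(f',\alpha',\beta')\in\CC^3$, we define the \emph{move}
$$M(w,\xi)=\left(f',\alpha',\beta',z_1^w[\alpha',\beta'],\ldots,z_m^w[\alpha',\beta']\right),$$
where the brackets refer to the old direction $f$. Two special cases will be used repeatedly.

\begin{lemma}\label{lem:moves}
Let $w\in\Omega_\Pi$.
\begin{itemize}
\item[a)] We have $M(w,(f',\alpha,\beta))=(f',\alpha,\beta,\gamma_1,\ldots,\gamma_m)$. In particular, $M(w,(f,\alpha,\beta))=w$.
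\item[b)] The state $w'=M(w,(f,\alpha',\beta'))$ lies in $\Omega_\Pi$, and it has the same expansions and the same numbers $g_i$ as $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from $z_i^w[\alpha,\beta]=\gamma_i$. For b), suppose that the expansions at $w$ and $w'$ agree before the $i$--th division instruction. Then $\lambda$ and $T_i$ agree too, and $g_i(w')=T_i[\alpha',\beta']-z_i^w[\alpha',\beta']=g_i(w)$. Hence $z_i^{w'}=z_i^w$, and we conclude by induction.
\end{proof}

\begin{definition}
A Zariski closed set $Y\subseteq\CC^{m+3}$ is \emph{invariant} if $M((Y\cap\Omega_\Pi)\times\CC^3)\subseteq Y$. The \emph{orbit} $\Orb(w)$ of $w\in\Omega_\Pi$ is the smallest invariant set containing $w$. The state $w$ is \emph{generic} for a set $\FF\subseteq\ZZ[w]$ if every member of $\FF$ that vanishes at $w$ vanishes on all of $\Orb(w)$.
\end{definition}

Adding a ring instruction to $\Pi$ does not change the domain, the moves or the orbits. Suppose instead that $\Pi'$ is obtained by adding a division instruction, and write its states as $(w,\gamma)$. Then $\Omega_{\Pi'}\subseteq\Omega_\Pi\times\CC$, and the moves commute with forgetting $\gamma$. So, for $(w,\gamma)\in\Omega_{\Pi'}$, the set $\Orb(w)\times\CC$ is invariant and
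\begin{equation}\label{eq:proj}
\Orb(w,\gamma)\subseteq\Orb(w)\times\CC.
\end{equation}

\begin{lemma}\label{lem:irr}
Every orbit is irreducible.
\end{lemma}

\begin{proof}
Put $W_0=\{w\}$ and let $W_{j+1}$ be the closure of $M((W_j\cap\Omega_\Pi)\times\CC^3)$. By Lemma \ref{lem:size}, $M$ is a regular map on $\Omega_\Pi\times\CC^3$. By induction and Lemma \ref{lem:moves} a), the sets $W_j$ are irreducible and increasing. Their dimensions are bounded, so the sequence becomes constant. Its limit is invariant and is contained in every invariant set that contains $w$.
\end{proof}

\begin{theorem}\label{thm:leading}
Let $w\in\Omega_\Pi$ be exact, and generic for the coefficients of all the polynomials $N_u\in\ZZ[w][x,y]$. Then, for every value $u$, either $u^w=0$ or
$$u^w=\lambda x^e+(\hbox{terms of degree less than $e$ in $x$})$$
for some $e\geq0$ and some non--zero constant $\lambda$.
\end{theorem}

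\begin{proof}
Let $W=\Orb(w)$, let $K$ be its function field, and put $\rho=\dim W$. All transcendence degrees are taken over $\CC$. For a value $u$, let $u^W$ be the image of $N_u/\Delta$ in $K[x,y]$. By genericity, $u^W$ and $u^w$ involve exactly the same monomials. Consequently, the truncations of Definition \ref{def:expansion} have no effect over $K$, and \eqref{eq:rem} holds in $K[x,y]$. Moreover, it suffices to prove that the leading coefficient of each non--zero $u^W$ with respect to $x$ lies in $K$.

Let $E$ be the subfield of $K(x,y)$ generated over $\CC$ by $a^W,b^W,z_1^W,\ldots,z_m^W$. It contains every $u^W$. By Lemma \ref{lem:moves} a), the first coordinate of a point of $W\cap\Omega_\Pi$ can be changed arbitrarily without leaving $W$. Since these points are dense in $W$, we have $W=\CC\times V$, where $V\subseteq\CC^{m+2}$ has dimension $\rho-1$. Since $W$ is invariant, the point $(a^W,b^W,z_1^W,\ldots,z_m^W)$ satisfies the equations of $V$. Therefore
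\begin{equation}\label{eq:trdeg}
\operatorname{trdeg}E\leq\rho-1.
\end{equation}

Now put $K_0=\CC(f,g_1,\ldots,g_m)\subseteq K$. By induction, using \eqref{eq:div} and \eqref{eq:z}, the coefficients of each $z_i^W$ lie in $K_0$. From $\gamma_i=z_i^W[\alpha,\beta]$ we get $K=K_0(\alpha,\beta)$, so that $\operatorname{trdeg}K_0\geq\rho-2$.

Suppose that some $u^W$ has degree $e$ in $x$ and leading coefficient $\lambda(y)\notin K$. Then $\lambda(y)$ is transcendental over $K$, so that $\rho-1$ of the elements
\begin{equation}\label{eq:limits}
f,\ g_1,\ \ldots,\ g_m,\ \lambda(y)
\end{equation}
are algebraically independent. Each element of \eqref{eq:limits} is obtained by evaluating at $x=\infty$ an element of $E$, viewed as a rational function of $x$ over $K(y)$. Indeed, $f$ comes from $a^W/b^W$ and $\lambda(y)$ comes from $u^W/(b^W)^e$. If the $i$--th division instruction is $(u_i,v_i,e_i)$, then $g_i$ comes from $(u_i-z_iv_i)^W/v_i^W$, by \eqref{eq:rem}.

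We thus find $\eta_1,\ldots,\eta_{\rho-1}\in E$ whose evaluations at $x=\infty$ are finite and algebraically independent. Then $\eta_1,\ldots,\eta_{\rho-1},x$ are algebraically independent. In fact, given a relation $\sum_{j=0}^J c_j(\eta_1,\ldots,\eta_{\rho-1})x^j=0$ with complex polynomials $c_j$, we can divide by $x^J$ and evaluate at $x=\infty$, which shows that $c_J$ is the zero polynomial. Since $x=b^W\in E$, this contradicts \eqref{eq:trdeg}.
\end{proof}

A new division instruction may destroy genericity, because we shall have no control on the new coordinate. Every move will make our integers much larger, so we want to restore genericity with only one move. For a non--zero polynomial $\Psi$ in the coordinates of a state, we put
$$\Psi^*(w,\xi)=\Delta(w)^{\deg\Psi}\,\Psi(M(w,\xi)).$$
By Lemma \ref{lem:size}, this is an integer polynomial of degree at most $2D\deg\Psi$.

\begin{lemma}\label{lem:onemove}
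Let $\Pi'$ be obtained from $\Pi$ by adding a division instruction. Let $\Psi\in\ZZ[w,\gamma]$ be non--zero of degree at most $t$, where $t\geq1$, and form $\Psi^*$ with respect to $\Pi'$. There is a set $\GG(\Psi)\subseteq\ZZ[w]$, with cardinality and degrees at most $(Dt)^{O(1)}$, having the following property. If $(w,\gamma)\in\Omega_{\Pi'}$, if $w$ is generic for $\GG(\Psi)$, and if $\Psi^*(w,\gamma,\xi)=0$ for all $\xi\in\CC^3$, then $\Psi$ vanishes on $\Orb(w,\gamma)$.
\end{lemma}

\begin{proof}
We denote the last variable by $Z$ and write $\Psi=\sum_{j=0}^tc_jZ^j$, with $c_j\in\ZZ[w]$. Let $\tau$ be a new indeterminate. For $1\leq e\leq t$, let $Q_e\in\ZZ[w][\tau,\xi]$ be the resultant with respect to $Z$ of $\sum_{j\leq e}c_jZ^j$ and $\tau-\Psi^*$, taken with formal degrees $e$ and $2Dt$. Its total degree is at most $4Dt^2$. We let $\GG(\Psi)$ consist of the $c_j$ and of the coefficients of the $Q_e$ as polynomials in $(\tau,\xi)$. This set satisfies the stated bounds.

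Let $(w,\gamma)$ be as in the statement, and put $W=\Orb(w)$. By Lemma \ref{lem:moves} a), we have $\Psi(w,\gamma)=0$. If all the $c_j$ vanish at $w$, then they vanish on $W$, and we conclude by \eqref{eq:proj}. Otherwise, let $e\geq1$ be the degree of $\Psi(w,Z)$. By genericity, $c_j$ vanishes on $W$ for $j>e$.

Let $\zeta_1,\ldots,\zeta_e$ be the roots of $\Psi$, with multiplicities, in an algebraic closure of $\CC(W)$. They are integral over $\CC[W][1/c_e]$. So evaluation at $w$ extends to a homomorphism
$$\CC[W][1/c_e][\zeta_1,\ldots,\zeta_e]\longrightarrow\CC,$$
and the images $\bar\zeta_1,\ldots,\bar\zeta_e$ are the roots of $\Psi(w,Z)$, with multiplicities. We have
$$Q_e=c_e^{2Dt}\prod_{i=1}^e\left(\tau-\Psi^*|_{Z=\zeta_i}\right)$$
over $\CC(W)$, and the analogous formula at $w$. Hence the order of $Q_e$ at $\tau=0$ over $\CC(W)$ is the cardinality of the set $I$ of indices for which $\Psi^*|_{Z=\zeta_i}$ is the zero polynomial in $\xi$. Similarly, the order of $Q_e(w,\tau,\xi)$ at $\tau=0$ is the cardinality of the set $\bar I$ of indices for which $\Psi^*(w,\bar\zeta_i,\xi)$ is the zero polynomial. The two orders are equal by genericity, and $I\subseteq\bar I$. Thus $I=\bar I$, and our hypothesis gives $\gamma=\bar\zeta_i$ for some $i\in I$.

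Let $Y\subseteq W\times\CC$ be the variety whose ideal is the kernel of the homomorphism on $\CC[W][Z]$ that sends $Z$ to $\zeta_i$. It is irreducible, has the same dimension as $W$, and contains $(w,\gamma)$. Since $i\in I$, the polynomial $\Psi^*$ vanishes on $Y\times\CC^3$.

Let $Y'$ be the closure of $M((Y\cap\Omega_{\Pi'})\times\CC^3)$. It is irreducible, it satisfies $Y\subseteq Y'\subseteq W\times\CC$, and $\Psi$ vanishes on it. Since $\Psi$ does not vanish on the irreducible variety $W\times\CC$, we have $\dim Y'\leq\dim W$, and so $Y'=Y$. Therefore $Y$ is invariant. It follows that $\Orb(w,\gamma)\subseteq Y$, and $\Psi$ vanishes there.
\end{proof}

\begin{proposition}\label{prop:families}
One can attach to every program $\Pi$ a set $\FF_\Pi$ of non--zero polynomials in $\ZZ[w]$, with cardinality and degrees at most $2^{D^{O(1)}}$, so that:
\begin{itemize}
\item[a)] $\FF_\Pi$ contains $\alpha-f\beta$ and the non--zero coefficients of all the $N_u$;
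\item[b)] if $\Pi'$ is obtained from $\Pi$ by adding a ring instruction, then $\FF_{\Pi'}\subseteq\FF_\Pi$;
\item[c)] if $\Pi'$ is obtained from $\Pi$ by adding a division instruction and $\Psi\in\FF_{\Pi'}$, then $\FF_\Pi$ contains the non--zero members of $\GG(\Psi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use descending induction on the number of instructions, taking each time the smallest set with the required properties. Part a) asks for $D^{O(1)}$ polynomials of degree at most $D$. A program has $O(k^2d)\leq D^{O(1)}$ extensions by one instruction. If $t\geq D$ bounds the cardinalities and degrees for all these extensions, then $t^{O(1)}$ bounds them for $\Pi$, by Lemma \ref{lem:onemove}. After $5k$ steps we obtain the bound $D^{2^{O(k)}}$, which is at most $2^{D^{O(1)}}$ because $D\geq2^k$.
\end{proof}

\section{A lower bound for deciding coprimality}\label{sec:lower}

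\subsection{Integral states}

So far the states have been complex points. We now restrict to states that describe computations on integers, and we keep track of their size.

\begin{definition}
A state $w\in\Omega_\Pi$ is \emph{integral} if $f=p/q$ with coprime integers $p\geq q\geq1$, its other coordinates are integers, and $\gcd(\alpha,\beta)=1$. Its \emph{height} and its \emph{modulus} are
$$h=h(w)=\log\max(2,p,|\alpha|,|\beta|,|\gamma_1|,\ldots,|\gamma_m|),\qquad L=q^D|\Delta(w)|.$$
\end{definition}

By Lemma \ref{lem:size}, at an integral state
\begin{equation}\label{eq:bound}
q^D\Delta(w),\quad q^DG_i(w),\quad q^DN_u(w,x,y)\quad\hbox{have integer coefficients and norm at most } 2^{3Dh}.
\end{equation}
In particular, $L$ is a positive integer not exceeding $2^{3Dh}$. The polynomial $N_{z_i}(w,b,a-fb)$ has degree at most $D$ in $f$, so $L\,z_i^w[a,b]$ is an integer polynomial in $a,b$. At $(\alpha,\beta)$ it equals $L\gamma_i$. Therefore
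\begin{equation}\label{eq:integral}
(a,b)\equiv(\alpha,\beta)\pmod L\quad\Longrightarrow\quad z_i^w[a,b]\in\ZZ\quad\hbox{for } i=1,\ldots,m.
\end{equation}

\begin{lemma}\label{lem:intmove}
Let $w$ be an integral state, and let $\Theta\in\CC[\xi]$ be non--zero of degree at most $t$, where $t\geq2$ is an integer. There is $\xi$ with $\Theta(\xi)\neq0$ such that:
\begin{itemize}
\item[a)] $w'=M(w,\xi)$ is integral and $h(w')\leq D^{O(1)}(h(w)+\log t)$;
\item[b)] each coefficient of the expansion of a value, and each number $1\pm g_i$, that is non--zero at $w$ has the same sign at $w'$ as at $w$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $\alpha'$, $\beta'$ and $f'$ in this order. Each time we require that $\Theta$ remain a non--zero polynomial in the remaining variables, which excludes at most $t$ choices.

First take $\alpha'=\alpha+Ls\neq0$, with $0\leq s\leq t+1$. Let $c$ be the product of the primes that divide $\alpha'$ but not $\beta$, and take $\beta'=\beta+Lc+L\alpha's'$, with $0\leq s'\leq t$. Let $\pi$ be a prime dividing $\alpha'$. If $\pi$ does not divide $\beta$, then it divides $c$. If $\pi$ divides $\beta$, then it does not divide $c$, and it does not divide $L$ because $\gcd(\alpha,\beta)=1$. In both cases $\pi$ does not divide $\beta'$. So $\gcd(\alpha',\beta')=1$.

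By \eqref{eq:integral} and Lemma \ref{lem:moves} b), the state $w''=M(w,(f,\alpha',\beta'))$ is integral, with the same expansions and the same $g_i$ as $w$. By \eqref{eq:bound}, its height $h''$ is at most $D^{O(1)}(h(w)+\log t)$.

The state $w'$ will be obtained from $w''$ by replacing $f$ with $f'$. The numbers in b) have the form $P/\Delta$, where $P\in\ZZ[w]$ has degree at most $D$, norm at most $2^{D+1}$, and $P(w'')\neq0$. For such a $P$, and also for $P=\Delta$, we have $|P(w'')|\geq q^{-D}$. On the other hand, the derivative of $P$ with respect to the first coordinate is bounded by $2^{O(Dh'')}$ when this coordinate ranges over $[f,f+1]$ and the others are those of $w''$. Hence there is a positive integer $j_0\leq2^{O(Dh'')}$ such that all these polynomials keep their signs for $f'=f+1/j$, whenever $j\geq j_0$. Finally, we choose an integer $j$ with $j_0\leq j\leq j_0+t$ and $\Theta(f',\alpha',\beta')\neq0$.
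\end{proof}

We call a state \emph{good} for $\Pi$ if it is integral, exact and generic for $\FF_\Pi$. A good state remains good when a ring instruction is added, by Proposition \ref{prop:families} b). Moreover, Theorem \ref{thm:leading} applies to it. So we can define the \emph{sign} $\sigma(u)$ of a value at a good state $w$: it is $0$ if $u^w=0$, and otherwise it is the sign of the rational number $\lambda$ in that theorem.

\begin{lemma}\label{lem:realize}
Let $w$ be good, and let $a,b$ be integers such that
\begin{equation}\label{eq:region}
(a,b)\equiv(\alpha,\beta)\pmod L,\qquad b>2^{3Dh}\left(1+|a-fb|\right)^D.
\end{equation}
Then $a,b>0$, the numbers $z_i=z_i^w[a,b]$ are integers, and for every value $u$ the integer $u(a,b,z_1,\ldots,z_m)=u^w[a,b]$ has sign $\sigma(u)$.
\end{lemma}

\begin{proof}
Put $y=a-fb$. We have $a\geq b-|y|>0$, and the $z_i$ are integers by \eqref{eq:integral}. The equality in the statement holds because expansion is a ring homomorphism. If $u^w\neq0$, the leading part of $q^DN_u(w,x,y)$ is a non--zero integer times $x^e$. By \eqref{eq:bound}, at $x=b$ the remaining part has absolute value at most $2^{3Dh}(1+|y|)^Db^{e-1}<b^e$.
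\end{proof}

Notice that \eqref{eq:region} holds for the pairs
\begin{equation}\label{eq:ray}
(a,b)=(\alpha+sLp,\ \beta+sLq)
\end{equation}
when the integer $s$ is large, since $a-fb=\alpha-f\beta$ does not depend on $s$.

\subsection{Two inputs with the same computation}

We can now descend a computation tree, keeping a good state at every node.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\geq1$, and consider a computation tree of cost at most $k$ and growth exponent $d$. Then there are coprime positive integers $a,b$ and an integer $\ell\geq2$, with
$$\ell\max(a,b)<2^{d^{Ck^2}},$$
such that the inputs $(a,b)$ and $(\ell a,\ell b)$ reach the same leaf.
\end{theorem}

\begin{proof}
Let $w$ be good for a program $\Pi$. We call $(a,b,z_1,\ldots,z_m)\in\ZZ^{m+2}$ \emph{compatible} if $a,b>0$ and every value $u$ has sign $\sigma(u)$ at this point. We say that $(\Pi,w)$ \emph{represents} a node if a term of $\Pi$ is assigned to each number available on arrival at that node, so that the following holds. For every compatible point, the input $(a,b)$ reaches the node, and the available numbers are the assigned terms evaluated at that point.

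For the empty program we have $\Delta=1$ and $M(w,\xi)=\xi$. We apply Lemma \ref{lem:intmove} to the state $(1,1,1)$ and to the product of the members of $\FF_\Pi$. This gives a good state of height $D^{O(1)}$, which represents the root.

Suppose that $(\Pi,w)$ represents a node that is not a leaf. We show how to represent one of its children. At a comparison of $u$ and $v$, we pass to the child indicated by $\sigma(u-v)$. At an addition, subtraction or multiplication, we add the corresponding ring instruction and keep $w$. At a node computing $\lfloor u/v\rfloor$ with $\sigma(v)=0$, we assign the term $0$ to the result.

It remains to treat a node computing $\lfloor u/v\rfloor$ with $\sigma(v)\neq0$. By Lemma \ref{lem:realize}, the numbers $u^w[a,b]$ and $v^w[a,b]$ are available on the inputs \eqref{eq:ray}, for all large $s$. The leading coefficients are constant and $d$ is a growth exponent, so $u^w$ and $v^w$ have degree at most $d$ in $x$. Let $\Pi'$ be obtained by adding the division instruction $(u,v,e)$, with $e=\deg_xv^w$. We denote by $z$, $T$, $S$, $g$ the objects attached to it, and we put
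$$\gamma=\lfloor T[\alpha,\beta]\rfloor.$$
Then $(w,\gamma)$ is an exact integral state of $\Pi'$, and $0\leq g(w,\gamma)<1$. Since $T[\alpha,\beta]=g(w,0)$, its height is $O(Dh(w))$, by \eqref{eq:bound}.

Let $\Theta(\xi)$ be the product of those polynomials $\Psi^*(w,\gamma,\xi)$, for $\Psi\in\FF_{\Pi'}$, that are not identically zero. Its degree is at most $2^{D^{O(1)}}$. Lemma \ref{lem:intmove} gives an integral state $w'=M((w,\gamma),\xi)$ with $\Theta(\xi)\neq0$, $|g(w')|<1$ and
\begin{equation}\label{eq:growth}
h(w')\leq D^{O(1)}h(w).
\end{equation}

The state $w'$ is generic for $\FF_{\Pi'}$. Indeed, if $\Psi\in\FF_{\Pi'}$ vanishes at $w'$, then $\Psi^*(w,\gamma,\cdot)$ is identically zero, by the choice of $\Theta$. By Proposition \ref{prop:families} c) and Lemma \ref{lem:onemove}, $\Psi$ vanishes on $\Orb(w,\gamma)$, which contains $\Orb(w')$.

Next, consider a coefficient of the expansion of a value of $\Pi$. If it is non--zero at $w$, it has the same sign at $w'$. If it is zero at $w$, then its numerator vanishes on $\Orb(w)$, so it is zero at $w'$ by \eqref{eq:proj}. Hence these expansions involve the same monomials at $w$ and at $w'$. It follows that $w'$ is exact, and therefore good for $\Pi'$, and that the values of $\Pi$ keep their signs.

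We now add three ring instructions, which produce $zv$, $R=u-zv$ and $-R$. By \eqref{eq:rem},
$$(v\pm R)^{w'}=(1\pm g(w'))\,v^{w'}\pm S,\qquad \deg_xS<e,$$
so the values $v+R$ and $v-R$ have sign $\sigma(v)$. Put $\varepsilon=1$ if $\sigma(R)=-\sigma(v)$ and $\varepsilon=0$ otherwise, and add a last ring instruction producing $z-\varepsilon$. At every compatible point we have $|R|<|v|$, and so
$$\left\lfloor\frac uv\right\rfloor=\left\lfloor z+\frac Rv\right\rfloor=z-\varepsilon.$$
Forgetting $z$ sends such a point to a point compatible with $(\Pi,w)$. Thus, assigning $z-\varepsilon$ to the result, we represent the child of the node.

Each operation node adds at most five instructions, so we never exceed $5k$ of them. Along a run of comparisons we follow the path of an actual input, given by Lemma \ref{lem:realize}, so such a run is finite. We therefore arrive at a pair $(\Pi,w)$ that represents a leaf. We have used \eqref{eq:growth} at most $k$ times, so
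$$h=h(w)\leq D^{O(k)}\leq d^{O(k^2)}.$$
By Lemma \ref{lem:realize}, every pair satisfying \eqref{eq:region} reaches this leaf.

A move can prescribe the first three coordinates arbitrarily, so $\alpha-f\beta$ does not vanish on all of $\Orb(w)$. By Proposition \ref{prop:families} a), the integer $r=|q\alpha-p\beta|$ is therefore non--zero. Take $(a,b)$ as in \eqref{eq:ray}, with $s$ a positive multiple of $r$. A common divisor of $a$ and $b$ divides $qa-pb=\pm r$, hence $s$, hence both $\alpha$ and $\beta$. So $a$ and $b$ are coprime.

Put $\ell=L+1$. Both $(a,b)$ and $(\ell a,\ell b)$ are congruent to $(\alpha,\beta)$ modulo $L$, and
$$|a-fb|\leq|\ell a-f\ell b|=\ell r/q\leq2^{O(Dh)}.$$
So both pairs satisfy \eqref{eq:region} for a suitable $s\leq2^{O(D^2h)}$. For this choice, $\log(\ell\max(a,b))=O(D^2h)\leq d^{O(k^2)}$.
\end{proof}

\begin{theorem}\label{thm:bounds}
There is an absolute constant $c>0$ such that the following statements hold.
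\begin{itemize}
\item[a)] For all large $n$, a computation tree that decides coprimality for all positive integers $a,b<2^n$ has cost at least $c(\log n)^{1/3}$.
\item[b)] A computation tree that decides coprimality for all positive integers performs at least
$$c\,(\log\log\max(a,b))^{1/3}$$
operations on infinitely many coprime pairs $(a,b)$.
\item[c)] If the tree in b) has growth exponent $d$, then it performs at least
$$c\left(\frac{\log\log\max(a,b)}{\log d}\right)^{1/2}$$
operations on infinitely many coprime pairs $(a,b)$.
\end{itemize}
\end{theorem}

\begin{proof}
For a), suppose that the cost is at most $k$, with $k\geq1$, and apply Theorem \ref{thm:main} with $d=2^k$. The tree gives the same answer on a coprime pair and on a pair that is not coprime, both with entries smaller than $2^{2^{Ck^3}}$. Hence $2^{Ck^3}>n$.

For b) and c), fix $k\geq1$ and turn the $(k+1)$--th operation node on every path into a leaf. We apply Theorem \ref{thm:main} to the resulting tree, with growth exponent $2^k$ in case b) and $d$ in case c). The leaf reached by $(a,b)$ and $(\ell a,\ell b)$ cannot be a leaf of the original tree, whose answers are correct. So the original tree performs more than $k$ operations on the coprime pair $(a,b)$. On the other hand, $\log\max(a,b)$ is less than $2^{Ck^3}$ in case b) and less than $d^{Ck^2}$ in case c). Each input needs only finitely many operations, so infinitely many different pairs arise as $k$ grows.
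\end{proof}

\subsection{Examples}

We end with three small cases that illustrate the construction.

\medskip
\noindent In Example \ref{ex:square}, take $w=(\frac32,1,1,0)$. Then $g_1(w)=\frac34$ and the remainder has expansion $\frac34x+y^2$. This gives
$$\left\lfloor\frac{a^2}{b}\right\rfloor=\frac{12a-9b-3}{4}\qquad\hbox{whenever } b\equiv1\pmod4\hbox{ and }(2a-3b)^2<b.$$
The same formula thus holds for the coprime pair $(43,29)$ and for its multiple $(215,145)$. Indeed,
$$43^2=63\cdot29+22,\qquad 215^2=318\cdot145+115.$$

\medskip
\noindent For the same program, take $w=(1,1,1,1)$. Now $g_1(w)=0$ and the remainder has expansion $y^2$. Along this direction the computation isolates the number $(a-b)^2$. For large $b$, it equals $1$ on the input $(b+1,b)$ and $\ell^2$ on the input $(\ell b+\ell,\ell b)$, so one comparison separates the two. This state is exact, but it is not generic, since $g_1$ becomes $-(f'-1)^2$ when the direction is changed to $f'$. Hence genericity cannot be omitted from Theorem \ref{thm:leading}.

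\medskip
\noindent Finally, consider the program that computes $2=1+1$ and contains the division instruction $(a,2,0)$. The remainder $a-2z_1$ has the constant expansion $\alpha-2\gamma_1$, which no move can change. The orbits are the hyperplanes on which $\alpha-2\gamma_1$ is constant. Thus an equality, such as the one saying that $a$ is even, can hold on a whole orbit. This is why genericity is defined relative to the orbit.

\end{document}
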